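\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\Cov}{\operatorname{Cov}}

\title[Monotonicity of the speed in a resampled environment]{Monotonicity of the speed of a random walk in a resampled environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Random walk in dynamic random environment, speed, monotonicity}
\subjclass[2020]{primary 60K37; secondary 60E15}

\begin{document}

\begin{abstract}
When a non-degenerate i.i.d.\ environment on $\Z$ with ${\bf E}[\rho^2]\leq {\bf E}[\rho]$ is resampled with probability $p$ after each step of a random walk, the speed is strictly increasing in $p\in[0,1]$. This proves a conjecture of Martin and Nagel under a moment condition.
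\end{abstract}

\maketitle

\section{Introduction}

A random walk in a one-dimensional random environment loses time in traps. If the environment is renewed from time to time, traps disappear while the walk sits in them. Does more frequent renewal always make the walk faster?

The setting is that of Martin and Nagel~\cite{MN}. An environment is an i.i.d.\ family $\omega=(\omega_x)_{x\in\Z}$ with values in $(0,1)$. We assume throughout that $\omega_0$ is not a.s.\ constant, and we write $\E$ for expectation over environments. Set $\rho_x=(1-\omega_x)/\omega_x$ and $\rho=\rho_0$. For $p\in[0,1]$, the walk $(X^{(p)}_n)_{n\geq 0}$ starts at $0$ and repeats two operations:
\begin{enumerate}
\item from $x$, it moves to $x+1$ with probability $\omega_x$ and to $x-1$ otherwise;
\item with probability $p$, the whole environment is then replaced by an independent copy.
\end{enumerate}
The limit
\[
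v(p)=\lim_{n\to\infty}\frac{X^{(p)}_n}{n}
\]
exists almost surely and is deterministic. At one end, $v(1)=\E[2\omega_0-1]$. At the other, Solomon~\cite{Solomon} showed that $v(0)>0$ exactly when $\E[\rho]<1$, and that in this case
\[
v(0)=\frac{1-\E[\rho]}{1+\E[\rho]}.
\]
Such environments are called ballistic.

We prove the following.

\begin{theorem}\label{main}
Assume that
\begin{equation}\label{cond}
\E[\rho^2]\leq \E[\rho]<\infty .
\end{equation}
Then $v'(p)>0$ for every $p\in(0,1)$, and $v$ is strictly increasing on $[0,1]$.
\end{theorem}

The model is a version, with geometric renewal times, of the cooling environments of Avena and den Hollander~\cite{AdH}. Martin and Nagel~\cite{MN} proved that $v$ is continuous on $[0,1]$ and analytic on $(0,1]$, and that it has a strict local maximum at $p=1$ when $v(1)>0$. They also found zero-speed environments for which $v$ is not monotone, and they conjectured that $v$ is monotone for ballistic environments. To our knowledge, monotonicity on all of $[0,1]$ was not known for any non-degenerate environment with positive speed.

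\begin{remark}
Condition~\eqref{cond} implies $\E[\rho]<1$ and is strictly stronger, so we do not obtain the full conjecture. The condition holds for every non-nestling law, that is, whenever $\omega_0\geq 1/2$ a.s. It also allows arbitrarily deep traps, and it requires no uniform ellipticity. For a $\mathrm{Beta}(a,b)$ environment it reads $a-b\geq 3$, while ballisticity reads $a-b>1$. If $\E[\rho^2]<\infty$ and we add a bias by dividing every $\rho_x$ by $\lambda$, then~\eqref{cond} holds for all $\lambda\geq \E[\rho^2]/\E[\rho]$.
\end{remark}

The obstacle to a simple comparison is that resampling has two opposite effects. The sites to the right of the walk tend to be worse than typical ones, since otherwise the walk would have passed them, and it helps to replace them. The sites to its left tend to be better than typical ones, and it hurts to replace them. In a symmetric environment the two effects cancel exactly, and for a small drift they nearly cancel. We compute their difference as a series in which every term has the sign that we want. That sign comes from the Harris inequality after size-biasing the law of $\rho$, and~\eqref{cond} says that the size-biased law has mean at most $1$.

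Two further results concern laws that need not satisfy~\eqref{cond}. The first is a consequence of the conjecture that we can prove in the entire ballistic regime.

\begin{theorem}\label{static}
If $\E[\rho]<1$, then $v(p)>v(0)$ for every $p\in(0,1]$.
\end{theorem}

In the non-monotone examples of~\cite{MN}, the mean drift and the direction of transience of the static walk disagree. The second result shows that making them agree is not enough.

\begin{theorem}\label{counter}
There is a finitely supported law with $\E[2\omega_0-1]>0$ and $\E[\log\rho]<0$ for which $v$ is not monotone.
\end{theorem}

Both are proved in Section~\ref{sec_ext}.

The conjecture remains open when $\E[\rho]<1$ and $\E[\rho^2]>\E[\rho]$, and the ballistic law simulated in~\cite{MN} lies in this range. Our only use of~\eqref{cond} is in Lemma~\ref{key}. One may also ask about environments that are renewed locally rather than all at once. For the exclusion process, the dependence of the speed on the rate of the environment was studied numerically by Avena and Thomann~\cite{AT}. Our computations need the environment to be static between renewals and do not apply there.

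Until the end of Section~\ref{sec_est} we fix $p\in(0,1)$ and write
\[
s=1-p,\qquad \sigma=1-s^2 .
\]

\section{A coupling of two resampling rates}

Let $(Z_n)$ be the walk in a static environment $\omega$. We denote its law by $P^\omega_x$ when it starts at $x$, and we set $m(n)=\E\bigl[E^\omega_0[Z_n]\bigr]$. Let $T$ and $T'$ be independent of each other and of everything else, each taking the value $n\geq0$ with probability $ps^n$. Define
\[
Q(x,u)=P^\omega_x[Z_T=u],\qquad f(u)=\sum_x Q(x,u),\qquad W(x)=\sum_u (u-x)Q(x,u).
\]
Since $Q(x,u)\leq s^{\abs{x-u}}$, the functions $f$ and $W$ are bounded uniformly in $\omega$.

\begin{proposition}\label{prop_cov}
We have $s^2v'(p)=-\Cov\bigl(f(0),W(0)\bigr)$.
\end{proposition}

The first half of the proof recovers a formula for $v'$ from~\cite[Theorem 2.1]{MN}. We obtain it by giving two walks the same regeneration times and counting their discrepancies, as in~\cite{BFS}.

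\begin{proof}
Take i.i.d.\ uniform variables $(U_n)_{n\geq1}$ on $[0,1]$, and let $X^{(q)}$ resample its environment after step $n$ if $U_n\leq q$. For $0<\epsilon<s$, the times $n$ with $U_n\leq p$ are regeneration times for both $X^{(p)}$ and $X^{(p+\epsilon)}$. Let $\tau$ be the first of them. By the law of large numbers, $v(q)$ is $p$ times the mean of $X^{(q)}_\tau$ for $q\in\{p,p+\epsilon\}$. In particular
\begin{equation}\label{series_v}
v(p)=p^2\sum_{n\geq1}s^{n-1}m(n)=\frac ps\,\E[W(0)],
\end{equation}
which shows that $v$ is differentiable on $(0,1)$.

Given $\tau$, each time $j\in[1,\tau-1]$ is an additional resampling time of $X^{(p+\epsilon)}$ with probability $\epsilon/s$, independently. If $j$ is the only one, the mean displacement at time $\tau$ changes from $m(\tau)$ to $m(j)+m(\tau-j)$. Two or more such times contribute $O(\epsilon^2)$, because $\abs{m(n)}\leq n$ and $\tau$ has all moments. Hence
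\[
v(p+\epsilon)-v(p)=\frac{\epsilon p^2}{s^2}\sum_{j,l\geq1}s^{j+l}\bigl(m(j)+m(l)-m(j+l)\bigr)+O(\epsilon^2).
\]
The terms with $j=0$ or $l=0$ vanish and may be added, so
\[
s^2v'(p)=2E[m(T)]-E[m(T+T')].
\]

Now $E[m(T)]=\E[W(0)]$. By the Markov property and translation invariance,
\[
E[m(T+T')]-E[m(T)]=\sum_u\E[Q(0,u)W(u)]=\E[f(0)W(0)].
\]
Translation invariance also gives $\E[f(0)]=1$, and the claim follows.
\end{proof}

\section{Changing the environment at one site}

We will split the covariance into contributions of single sites. To do so, we first describe how $Q$ depends on $\omega_0$.

Let $\zeta=\inf\{n\geq0: Z_n=0\}$ and set
\[
h(x)=E^\omega_x[s^{\zeta}],\qquad \alpha=1-sh(-1),\qquad \beta=1-sh(1).
\]
Then $h(x)\leq s^{\abs x}$ and $\alpha,\beta\in[\sigma,1]$. Define also
\[
n^{\pm}(u)=\1{u=0}+\sum_{k\geq0}s^{k+1}P^\omega_{\pm1}[Z_k=u,\ k<\zeta].
\]
Summing over $u$ gives $\sum_u n^-(u)=\alpha/p$ and $\sum_u n^+(u)=\beta/p$. Therefore
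\[
g^-=\frac{p\,n^-}{\alpha}\qquad\text{and}\qquad g^+=\frac{p\,n^+}{\beta}
\]
are probability measures, on $\{u\leq 0\}$ and $\{u\geq0\}$ respectively, with $g^\pm(u)\leq s^{\abs u}/\sigma$. We put
\[
H^-=\sum_{x\leq0}h(x),\qquad H^+=\sum_{x\geq1}h(x),\qquad M^\pm=\sum_u\abs u g^\pm(u),
\]
and $H=H^-+H^+$, $M=M^-+M^+$. None of these quantities depends on $\omega_0$. Both $H$ and $M$ are positive and bounded uniformly in $\omega$.

For $a\in(0,1)$, a superscript $a$ means that $\omega_0$ has been set to $a$.

\begin{lemma}\label{rank_one}
For $a,b\in(0,1)$ and $x,u\in\Z$,
\[
Q^a(x,u)-Q^b(x,u)=(a-b)\,\Lambda\, h(x)\bigl(g^+(u)-g^-(u)\bigr),
\]
where
\[
\Lambda=\frac{\alpha\beta}{((1-a)\alpha+a\beta)((1-b)\alpha+b\beta)} .
\]
Consequently,
\begin{align}
f^a(u)-f^b(u)&=(a-b)\Lambda H\bigl(g^+(u)-g^-(u)\bigr),\label{df}\\
W^a(x)-W^b(x)&=(a-b)\Lambda M h(x).\label{dW}
\end{align}
\end{lemma}

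\begin{proof}
Let $G=Q/p$ be the Green function of the walk killed with probability $p$ at each step. Decomposing at returns to $0$ gives
\[
G^a(x,0)=h(x)\Gamma_a,\qquad \Gamma_a=\frac1{(1-a)\alpha+a\beta}.
\]
We claim that
\begin{equation}\label{grad}
s\bigl(G^b(1,u)-G^b(-1,u)\bigr)=\Gamma_b\bigl(\alpha n^+(u)-\beta n^-(u)\bigr).
\end{equation}
Since $s(h(1)-h(-1))=\alpha-\beta$, this holds for $u=0$. For $u<0$, the Markov property at $\zeta$ shows that the left side equals $(\alpha-\beta)G^b(0,u)-n^-(u)$. Decomposing at the last visit to $0$ gives $G^b(0,u)=\Gamma_b(1-b)n^-(u)$. The left side is thus $-\beta\Gamma_b n^-(u)$, as claimed. The case $u>0$ is symmetric.

The two transition matrices differ only in row $0$, so the resolvent identity reads
\[
G^a(x,u)-G^b(x,u)=(a-b)\,G^a(x,0)\,s\bigl(G^b(1,u)-G^b(-1,u)\bigr).
\]
Inserting~\eqref{grad} proves the first formula. Summing it over $x$ gives~\eqref{df}. Summing it against $u-x$ gives~\eqref{dW}, because $g^+$ and $g^-$ have the same mass.
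\end{proof}

From now on, $\tilde\omega$ is an environment that equals $\omega$ on the negative sites and is independent of $\omega$ elsewhere. A tilde marks quantities computed from $\tilde\omega$. We let $a$ and $b$ be independent copies of $\omega_0$, independent of $(\omega,\tilde\omega)$, and we include them in $\E$. Define the two overlaps
\[
O^\pm=\sum_u g^\pm(u)\tilde h(u)\in[0,1].
\]

\begin{proposition}\label{prop_overlap}
We have
\[
2s^2v'(p)=\E\bigl[(a-b)^2\,\Lambda H\,\tilde\Lambda\tilde M\,(O^--O^+)\bigr].
\]
\end{proposition}

\begin{proof}
We use the standard martingale decomposition of a covariance. Let $\mathcal F_k$ be generated by $(\omega_x)_{x\leq k}$. By orthogonality of martingale increments and the triviality of $\bigcap_k\mathcal F_k$,
\[
\Cov(f(0),W(0))=\sum_{k\in\Z}\E\Bigl[\Cov\bigl(\E[f(0)\mid\mathcal F_k],\E[W(0)\mid \mathcal F_k]\ \big|\ \mathcal F_{k-1}\bigr)\Bigr].
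\]
The conditional covariance involves only $\omega_k$, so it can be written with two independent copies of that variable. The two inner expectations can be realized with two independent copies of $(\omega_x)_{x>k}$. Translating $k$ to the origin, we find
\[
\Cov(f(0),W(0))=\frac12\sum_{u\in\Z}\E\Bigl[\bigl(f^a(u)-f^b(u)\bigr)\bigl(\tilde W^a(u)-\tilde W^b(u)\bigr)\Bigr].
\]
By~\eqref{df} and~\eqref{dW}, the integrand is at most a constant times $s^{\abs u}$ in absolute value, so we may sum inside the expectation. The result then follows from Proposition~\ref{prop_cov}.
\end{proof}

The two effects described in the introduction are now visible. The term $O^-$ comes from resampling a site to the right of the walk, and $O^+$ from resampling a site to its left.

\section{Reducing the problem to a recursion on a half-line}

We will compare each of $O^-$ and $O^+$ with $1/(1+s)$, their common value for the simple random walk. The two half-lines obey the same recursion once $\beta$ is replaced by
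\[
\gamma=\sigma/\beta\in[\sigma,1].
\]
Set
\[
D^-=\alpha\bigl((1+s)O^--1\bigr),\qquad D^+=\tilde\gamma\bigl(1-(1+s)O^+\bigr),
\]
and note that $\abs{D^\pm}\leq1$.

The quantities $\alpha$, $g^-$, $H^-$, $M^-$, $O^-$, $D^-$ depend only on the negative sites. For these, a subscript $j\geq0$ means that site $-j$ is taken as the origin. For $\beta$, $\gamma$, $g^+$, $H^+$, $M^+$, $O^+$, $D^+$, it means that site $j$ is taken as the origin. For $j\geq1$ we define
\[
y_j^-=\rho_{-j}\alpha_j,\qquad y_j^+=\rho_j\gamma_j .
\]

\begin{lemma}\label{recursions}
Let $j\geq1$. On the left, with $y=y_j^-$,
\begin{gather*}
\alpha_{j-1}=\frac{\sigma+y}{1+y},\qquad H^-_{j-1}=1+\frac{sH_j^-}{1+y},\\
\alpha_{j-1}M^-_{j-1}=\frac{s\,(p+y+\rho_{-j}\alpha_jM_j^-)}{1+y}.
\end{gather*}
On the right, with $y=y_j^+$,
\begin{gather*}
\gamma_{j-1}=\frac{\sigma+y}{1+y},\qquad M^+_{j-1}=\frac{s\,\bigl(1+M_j^++y/(1+s)\bigr)}{1+y},\\
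\gamma_{j-1}H^+_{j-1}=\frac{s\,(y+\rho_j\gamma_jH_j^+)}{1+y}.
\end{gather*}
On both sides,
\begin{equation}\label{recD}
D^\pm_{j-1}=s^2\,\frac{\sigma-y_j^\pm\tilde y_j^\pm+\tilde\rho_{\pm j}D_j^\pm}{(1+y_j^\pm)(1+\tilde y_j^\pm)} .
\end{equation}
\end{lemma}

\begin{proof}
By translation we may take $j=1$. We start on the left and write $h_1(u)=E^\omega_{u-1}[s^{\zeta'}]$ for $u\leq0$, where $\zeta'$ is the hitting time of $-1$.

The killed walk started at $-1$ and stopped at $0$ visits $-1$ on average
\[
\frac1{\omega_{-1}+(1-\omega_{-1})\alpha_1}=\frac{1+\rho_{-1}}{1+y}
\]
times. Decomposing at the last of these visits gives, for $u\leq0$,
\begin{equation}\label{left_step}
h(u-1)=\frac{s\,h_1(u)}{1+y},\qquad
\alpha\, g^-(u-1)=\frac{s\,\bigl(p\1{u=0}+y\,g_1^-(u)\bigr)}{1+y},
\end{equation}
while $\alpha g^-(0)=p$. The first identity is the classical continued fraction for hitting times (see~\cite{Zeitouni}). It gives $\alpha=1-s^2/(1+y)$ and the formula for $H^-$. Summing the second identity against $\abs u+1$ gives the formula for $\alpha M^-$.

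Multiplying the second identity by the first one for $\tilde\omega$ and summing, we get
\[
(1+s)\alpha O^-=\sigma+s^2\,\frac{\sigma+(1+s)yO_1^-}{(1+y)(1+\tilde y)} .
\]
We have $(1+s)yO_1^-=y+\rho_{-1}D_1^-$ and $\sigma-\alpha=-s^2y/(1+y)$. Since $\tilde\rho_{-1}=\rho_{-1}$, this gives~\eqref{recD} for $D^-$.

By reflection, the analogue of~\eqref{left_step} holds on the right, with $\beta$ in place of $\alpha$ and with $\beta_1/\rho_1=\sigma/y_1^+$ in place of $y$. Write now $y=y_1^+$, and let $h_1$ refer to the origin $1$. We obtain $\gamma=(\sigma+y)/(1+y)$, $g^+(0)=\gamma/(1+s)$ and, for $u\geq0$,
\[
h(u+1)=\frac{s\,y\,h_1(u)}{\sigma+y},\qquad
g^+(u+1)=\frac{s\,\bigl(y\1{u=0}/(1+s)+g_1^+(u)\bigr)}{1+y}.
\]
The formulas for $\gamma H^+$ and $M^+$ follow by summation. Finally, using $1-\gamma=s^2/(1+y)$,
\begin{align*}
1-(1+s)O^+&=\frac{s^2}{1+y}-\frac{s^2\,\tilde y\,\bigl(y+(1+s)O_1^+\bigr)}{(1+y)(\sigma+\tilde y)}\\
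&=s^2\,\frac{\sigma-y\tilde y+\tilde y\bigl(1-(1+s)O_1^+\bigr)}{(1+y)(\sigma+\tilde y)} .
\end{align*}
Multiplying by $\tilde\gamma=(\sigma+\tilde y)/(1+\tilde y)$ gives~\eqref{recD} for $D^+$.
\end{proof}

Call a function $F\geq0$ \emph{sublinear} in a variable $r>0$ if $F/r$ is non-increasing in $r$. Non-increasing functions are sublinear, and so are sums of sublinear functions. Multiplying a sublinear function by a non-negative, non-increasing one preserves sublinearity.

\begin{lemma}\label{monotone}
Let $k\geq1$.
\begin{enumerate}
\item As functions of $\rho_{-k}$, the quantities $\alpha$ and $y_j^-$, $j\geq1$, are non-decreasing, $H^-$ is non-increasing, and $\alpha$ and $\alpha M^-$ are sublinear.
\item As functions of $\rho_{k}$, the quantities $\gamma$ and $y_j^+$, $j\geq1$, are non-decreasing, $M^+$ is non-increasing, and $\gamma$ and $\gamma H^+$ are sublinear.
\end{enumerate}
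\end{lemma}

\begin{proof}
The variable $\rho_{-k}$ does not enter $\alpha_j$, $H_j^-$, $M_j^-$ for $j\geq k$, nor $y_j^-$ for $j>k$. Thus $y_k^-$ and $\rho_{-k}\alpha_kM_k^-$ are linear in $\rho_{-k}$.

We go from index $j$ to index $j-1$ with Lemma~\ref{recursions}, starting at $j=k$. Suppose that $y_j^-$ is non-decreasing and sublinear, that $\rho_{-j}\alpha_jM_j^-$ is sublinear, and that $H_j^-$ is non-increasing. Then $\alpha_{j-1}$ is non-decreasing and $H_{j-1}^-$ is non-increasing. Both $\alpha_{j-1}$ and $\alpha_{j-1}M^-_{j-1}$ have a sublinear numerator and a non-decreasing denominator, so they are sublinear. This completes the induction and proves (1).

The proof of (2) is the same, once we observe that $(1+M+y/(1+s))/(1+y)$ increases with $M\geq0$ and decreases with $y$.
\end{proof}

We can now expand the derivative of the speed. Define
\begin{gather*}
\varphi(y,\tilde y)=\frac{\sigma-y\tilde y}{(1+y)(1+\tilde y)},\qquad
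\Pi_j^\pm=\prod_{i=1}^{j-1}\frac{\tilde\rho_{\pm i}}{(1+y_i^\pm)(1+\tilde y_i^\pm)},\\
K=\frac1{((1-a)\alpha\gamma+a\sigma)((1-b)\alpha\gamma+b\sigma)},\qquad
\Psi=(a-b)^2K\tilde K\,(\gamma H)(\alpha\tilde M).
\end{gather*}

\begin{proposition}\label{prop_series}
The variables $\Psi$, $\varphi(y_j^\pm,\tilde y_j^\pm)$ and $\Pi_j^\pm$ are bounded, uniformly in $j$, and
\[
\frac{2(1+s)s^2}{\sigma^2}\,v'(p)=\sum_{j\geq1}s^{2j}\,
\E\Bigl[\Psi\tilde\gamma\,\Pi_j^-\,\varphi(y_j^-,\tilde y_j^-)+\Psi\alpha\,\Pi_j^+\,\varphi(y_j^+,\tilde y_j^+)\Bigr].
\]
\end{proposition}

\begin{proof}
We have $\Lambda=\sigma\alpha\gamma K$, $\tilde\alpha=\alpha$ and
\[
(1+s)(O^--O^+)=\frac{D^-}{\alpha}+\frac{D^+}{\tilde\gamma}.
\]
Proposition~\ref{prop_overlap} therefore becomes
\[
\frac{2(1+s)s^2}{\sigma^2}\,v'(p)=\E\bigl[\Psi(\tilde\gamma D^-+\alpha D^+)\bigr].
\]
Clearly $\abs\varphi\leq1$, and $\Psi$ is bounded because $K\leq\sigma^{-4}$. By Lemma~\ref{recursions},
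\[
\frac{\tilde\rho_{-i}}{1+\tilde y_i^-}\leq\frac{\tilde\alpha_{i-1}}{\tilde\alpha_i}
\qquad\text{and}\qquad
\frac{\tilde\rho_{i}}{1+\tilde y_i^+}\leq\frac{\tilde\gamma_{i-1}}{\tilde\gamma_i}.
\]
These bounds telescope and give $\Pi_j^\pm\leq1/\sigma$. Iterating~\eqref{recD} then yields the uniformly convergent series
\[
D^\pm=\sum_{j\geq1}s^{2j}\,\Pi_j^\pm\,\varphi(y_j^\pm,\tilde y_j^\pm),
\]
which we insert above.
\end{proof}

It remains to determine the sign of each term of this series, which is a question about the single recursion $x\mapsto(\sigma+\rho x)/(1+\rho x)$.

\section{Estimate on the recursion}\label{sec_est}

Let
\[
\chi(y)=\varphi(y,y)=\frac{\sigma-y^2}{(1+y)^2}.
\]
With $t=1/(1+y)$ and $\tilde t=1/(1+\tilde y)$, we have $\varphi(y,\tilde y)=t+\tilde t-1-s^2t\tilde t$. It follows that $\chi$ is non-increasing on $[0,\infty)$ and that
\begin{equation}\label{diag}
\varphi(y,\tilde y)\geq\tfrac12\bigl(\chi(y)+\chi(\tilde y)\bigr).
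\end{equation}

We will use the Harris inequality~\cite{Harris}: two coordinatewise non-increasing functions of independent real variables, one bounded and the other integrable, have non-negative covariance.

\begin{lemma}\label{key}
Assume~\eqref{cond}. There is $c>0$, depending only on $s$ and the law of $\rho$, with the following property. Fix $j\geq1$ and a sign $\pm$. Let $F\geq0$ be a bounded function of $(\rho_{\pm i})_{i\geq j}$ and of other variables independent of these. If $F$ is sublinear in $\rho_{\pm i}$ for each $i\geq j$, then
\[
\E\bigl[F\,\chi(y_j^\pm)\bigr]\geq c\,\E[F].
\]
\end{lemma}

\begin{proof}
Write $r_i=\rho_{\pm(j+i-1)}$ for $i\geq1$. Given $\xi\in[\sigma,1]$ and $n\geq1$, run the recursion
\begin{equation}\label{rec_x}
x_n=\xi,\qquad x_{i-1}=\frac{\sigma+r_ix_i}{1+r_ix_i}\quad(1\leq i\leq n),
\end{equation}
and let $Y_n(\xi)=r_1x_1$. This is non-decreasing in $\xi$ and in $r_1,\dots,r_n$. By Lemma~\ref{recursions}, $y_j^\pm=Y_n(\xi_n)$ for some $\xi_n\in[\sigma,1]$ that depends only on $(r_i)_{i>n}$.

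Let $\hat\E$ denote expectation when the $r_i$ are i.i.d.\ with the size-biased law of $\rho$. Condition on the $\sigma$-field $\mathcal G$ generated by all variables except $r_1,\dots,r_n$. Both $F/(r_1\cdots r_n)$ and $\chi(Y_n(\xi_n))$ are non-increasing in $r_1,\dots,r_n$. With $\hat\E$ acting on these $n$ variables only, the Harris inequality gives
\begin{align*}
\E\bigl[F\chi(y_j^\pm)\mid\mathcal G\bigr]
&=\E[\rho]^n\;\hat\E\Bigl[\frac{F}{r_1\cdots r_n}\,\chi(Y_n(\xi_n))\Bigr]\\
&\geq\E[F\mid\mathcal G]\;\hat\E\bigl[\chi(Y_n(\xi_n))\bigr]\\
&\geq\E[F\mid\mathcal G]\;\hat\E\bigl[\chi(Y_n(1))\bigr].
\end{align*}
The recursion preserves $[\sigma,1]$, so $Y_n(1)$ decreases to a limit $Y$. Taking expectations and letting $n\to\infty$, we get the inequality of the lemma with $c=\hat\E[\chi(Y)]$. We must show that $c>0$.

Passing to the limit in~\eqref{rec_x}, we see that $Y=r_1X$, where $X$ is independent of $r_1$ and has the same law as $(\sigma+Y)/(1+Y)$. Condition~\eqref{cond} says that $\hat\E[r_1]\leq1$. Hence $\hat\E[Y]\leq\hat\E[X]$, that is,
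\[
\hat\E\Bigl[\frac{\sigma-Y^2}{1+Y}\Bigr]=\hat\E\Bigl[\frac{\sigma+Y}{1+Y}-Y\Bigr]\geq0 .
\]
Moreover, for $y\geq0$,
\[
\chi(y)-\frac1{1+\sqrt\sigma}\cdot\frac{\sigma-y^2}{1+y}
=\frac{(\sqrt\sigma-y)^2(\sqrt\sigma+y)}{(1+\sqrt\sigma)(1+y)^2},
\]
which is positive unless $y=\sqrt\sigma$. Since $r_1$ is not constant and is independent of $X>0$, the product $Y$ is not constant. So $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $j\geq1$. We apply Lemma~\ref{key} to the two weights in Proposition~\ref{prop_series}. Note first that $K$ is non-increasing in $\alpha$ and in $\gamma$.

Consider $F_j^-=\Psi\tilde\gamma\,\Pi_j^-$ as a function of $\rho_{-i}=\tilde\rho_{-i}$, for some $i\geq j$. By Lemma~\ref{monotone}, the factors $K$, $\tilde K$, $\gamma H$ and $\Pi_j^-$ are non-increasing, the factor $\tilde\gamma$ is constant, and $\alpha\tilde M=\alpha M^-+\alpha\tilde M^+$ is sublinear. So $F_j^-$ is sublinear. Since $\tilde y_j^-=y_j^-$, Lemma~\ref{key} gives
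\[
\E\bigl[F_j^-\varphi(y_j^-,\tilde y_j^-)\bigr]\geq c\,\E[F_j^-].
\]

Next consider $F_j^+=\Psi\alpha\,\Pi_j^+$, and let $i\geq j$. As functions of $\rho_i$, the factors $K$ and $\Pi_j^+$ are non-increasing, the factor $\gamma H=\gamma H^-+\gamma H^+$ is sublinear, and the others are constant. As functions of $\tilde\rho_i$, the factors $\tilde K$, $\tilde M$ and $\Pi_j^+$ are non-increasing and the others are constant. So $F_j^+$ is sublinear in both $\rho_i$ and $\tilde\rho_i$. We use~\eqref{diag} and apply Lemma~\ref{key} once to $\omega$ and once to $\tilde\omega$, which are independent on the positive sites. This gives
\[
\E\bigl[F_j^+\varphi(y_j^+,\tilde y_j^+)\bigr]\geq c\,\E[F_j^+].
\]

The weights $F_j^\pm$ are positive on the event $\{a\neq b\}$, which has positive probability. Every term in Proposition~\ref{prop_series} is therefore positive, and $v'(p)>0$. As $p\in(0,1)$ was arbitrary and $v$ is continuous on $[0,1]$ by~\cite[Theorem 2.1]{MN}, the theorem follows.
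\end{proof}

\section{Beyond the moment condition}\label{sec_ext}

We finish with the proofs of Theorem~\ref{static} and Theorem~\ref{counter}.

\subsection{Comparison with the static speed}

Assume $\E[\rho]<1$, let $p\in(0,1]$, and set $V=E_0^\omega[2\omega_{Z_T}-1]$. For $p<1$, summing the local drifts along the path gives $W(0)=sV/p$. Then~\eqref{series_v} gives $v(p)=\E[V]$, and~\eqref{dW}, applied at each site, shows that $V$ is strictly increasing in every $\omega_x$. For $p=1$ we have $V=2\omega_0-1$. In both cases $v(p)=\E[V]$, and $V$ is non-decreasing in every $\omega_x$ and strictly increasing in $\omega_0$.

Recall the invariant density of the environment seen from the static walk (see~\cite{Zeitouni}):
\[
\pi(x)=v(0)\,(1+\rho_x)\bigl(1+\rho_{x+1}+\rho_{x+1}\rho_{x+2}+\cdots\bigr).
\]
One checks directly that $\E[\pi(0)]=1$, that $\E[\pi(0)(2\omega_0-1)]=v(0)$, and that
\[
\pi(x)=\omega_{x-1}\pi(x-1)+(1-\omega_{x+1})\pi(x+1).
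\]
By translation invariance, $\E\bigl[\pi(0)E_0^\omega[2\omega_{Z_n}-1]\bigr]=v(0)$ for every $n$. Hence
\[
v(p)-v(0)=-\Cov(\pi(0),V).
\]

The density $\pi(0)$ is non-increasing in every $\omega_x$. By the Harris inequality, its covariance with $V$ given $\omega_0$ is non-positive. Furthermore, $\E[\pi(0)\mid\omega_0]$ is strictly decreasing in $\omega_0$ and $\E[V\mid\omega_0]$ is strictly increasing, so their covariance is negative. Thus $\Cov(\pi(0),V)<0$, which proves Theorem~\ref{static}.

\subsection{A non-monotone example}

We use~\cite[Proposition 2.2]{MN}, which for a finitely supported law states that $v'(0)=+\infty$ if $\E[\log\rho]<0$ and $\E[\rho]\geq1$.

We start from an example of that paper: let $\nu_0$ give mass $0.19$ to $1/10$ and mass $0.81$ to $3/5$. Under $\nu_0$,
\[
\E[2\omega_0-1]>0,\qquad \E[\log\rho]>0,\qquad \E[1/\rho]>1,\qquad \E[\rho]>2.
\]
The static speed is zero. Applying the proposition to the reflected environment, we find $p_0\in(0,1)$ at which the speed is negative.

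Let $\nu$ be the mixture of $\nu_0$, with weight $1-\epsilon$, and of an atom at $1-\delta$, with weight $\epsilon$, where $0<\epsilon,\delta<1/2$. Couple the two environments so that each site is modified with probability $\epsilon$. The two static walks can then be coupled to agree for $n$ steps with probability at least $1-n\epsilon$. So $m(n)$ changes by at most $2\epsilon n^2$, whatever the value of $\delta$. By~\eqref{series_v}, we may fix $\epsilon$ so small that $v(p_0)<0$ under $\nu$ for every $\delta$.

Now choose $\delta$ so small that $\E[\log\rho]<0$ under $\nu$. We still have $\E[\rho]>1$, so $v(0)=0$ by~\cite{Solomon}, and we still have $v(1)=\E[2\omega_0-1]>0$. Therefore $v(p_0)<v(0)<v(1)$, which proves Theorem~\ref{counter}.

\end{document}
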